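\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Instability of KP-I lumps in the critical case]
{Instability of the lumps of fractional KP-I equations in the $L^2$-critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every ground state of the KP-I equation with dispersion $|D_x|^\alpha\partial_x$ and an integer power nonlinearity is orbitally unstable when the power is $L^2$-critical or $L^2$-supercritical. This covers the fractional KP-I equation for $4/5<\alpha\le4/3$ and the modified fifth order KP-I equation. In the critical case we also find the order of the exit time, which is $(|\log a|/a)^{1/2}$ for a mass defect $a$. Neither uniqueness nor nondegeneracy of the ground states is assumed. The main tool is a nonlocal virial identity which pairs the solution with its reflection through the center of the wave. For the generalized KP-I equation with the non-integer critical power $4/3$, we obtain instability under a symmetry and kernel hypothesis.
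\end{abstract}

\maketitle

\section{Introduction}

We study the Kadomtsev--Petviashvili I (KP-I) equations
\begin{equation}\label{kp}
u_t-|D_x|^\alpha u_x-\partial_x^{-1}u_{yy}+\partial_xf(u)=0,\qquad z=(x,y)\in\R^2,
\end{equation}
where $u$ is real and $\alpha>0$. Except in Theorem \ref{thm3}, $f(u)=u^{p+1}$ with an integer $p\ge1$. The cases $p=1$, $\alpha=2$ and $\alpha=4$ are known as the fractional, the generalized and the fifth order KP-I equations. Put
\[
\ell(\zeta)=|\xi|^\alpha+\frac{\eta^2}{\xi^2},\quad \zeta=(\xi,\eta),\qquad r=p+2,\qquad N(u)=\int uf(u).
\]
The mass and the energy
\[
M(u)=\frac12\int u^2,\qquad E(u)=\frac12\ip{\ell(D)u}{u}-\frac1rN(u)
\]
are conserved, and the energy space $X$ has the norm $\|u\|_X^2=\ip{(1+\ell(D))u}{u}$. Up to a change of the time scale, \eqref{kp} is invariant under
\[
u^\lambda(x,y)=\lambda^{1/p}u(\lambda^{1/\alpha}x,\lambda^\beta y),\qquad \beta=\frac{\alpha+2}{2\alpha}.
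\]
We have
\begin{equation}\label{gamma}
E(u^\lambda)=\lambda^\gamma E(u),\qquad M(u^\lambda)=\lambda^{\gamma-1}M(u),\qquad \gamma=\frac2p-\frac{4-\alpha}{2\alpha}.
\end{equation}
Throughout, we assume that the equation is energy subcritical, that is, $\gamma>0$. It is $L^2$-supercritical if $\gamma<1$. It is $L^2$-critical if $\gamma=1$, which means $p=4\alpha/(\alpha+4)$. The main critical examples with integer $p$ are $(\alpha,p)=(4/3,1)$ and $(4,2)$.

By a \emph{regular solution} we mean a solution $u\in C([0,T);X\cap H^s)$, for some $s>1$, of the Duhamel form of \eqref{kp} which conserves $M$ and $E$. The classical energy method gives such solutions locally in time for a set of smooth data which is dense in $X$; see \cite{IN} and \cite[Theorem 2.1]{LPS}. Nothing else about the Cauchy problem will be used.

A solitary wave $Q(x-ct,y)$, or \emph{lump}, is a nonzero critical point of the action $S_c=E+cM$. By scaling it is enough to consider $c=1$, so that
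\begin{equation}\label{Qeq}
(1+\ell(D))Q=f(Q).
\end{equation}
A \emph{ground state} is a nonzero solution of \eqref{Qeq} in $X$ with the least action, and $d$ denotes this least value of $S=S_1$. For existence we refer to \cite{dBS1,BBN} and to Lemma \ref{lem:cpt}. Let $\G$ be the set of ground states whose Fourier transform is positive on $\{\xi\ne0\}$. By Lemma \ref{lem:pos}, every ground state belongs to $\G$ after a translation and, for even $p$, a possible change of sign. For a set $\K\subset X$ we define the tube
\[
\U_\delta(\K)=\Big\{u\in X:\ \inf_{Q\in\K,\ z\in\R^2}\|u(\cdot+z)-Q\|_X\le\delta\Big\}.
\]

\begin{defi}
A ground state $Q$ is \emph{orbitally stable} if for each $\delta>0$ there is $\delta'>0$ with the following property: every maximal regular solution with $\|u(0)-Q\|_X\le\delta'$ is global and stays in $\U_\delta(\{Q\})$. Otherwise $Q$ is \emph{orbitally unstable}.
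\end{defi}

For $\alpha=2$, de Bouard and Saut \cite{dBS2} proved that the set of ground states is stable for $p<4/3$ and that ground states are unstable for $4/3<p<4$; see also \cite{LW}. For $\alpha=4$, instability for $p>2$ is due to Esfahani and Levandosky \cite{EL}. For $p=1$, Linares, Pilod and Saut \cite{LPS} expect instability, caused by blow-up, both for $4/5<\alpha<4/3$ and at the critical value $\alpha=4/3$. Blow-up based on the transverse virial identity of \cite{TF,Saut} is discussed in \cite{Liu,EL,Boz}, in part also at the critical power. Those statements concern norms stronger than that of $X$, and we do not use them. To our knowledge, the orbital instability of lumps in the energy norm has not been proved in any critical case.

When $\gamma=1$ the function $c\mapsto S_c(Q^c)$ is linear, and the criterion of \cite{GSS} gives no information. Martel and Merle \cite{MM} treated the critical generalized KdV equation by modulation and a virial functional. Other degenerate cases were treated in \cite{CCP,MTX,LOWX}. These arguments use the exact kernel of the linearized operator. For KP-I lumps, nondegeneracy and uniqueness have been proved in the integrable case $(\alpha,p)=(2,1)$ \cite{LWei,LWY}, but they are not available at the critical power.

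Our first result requires neither property.

\begin{theo}\label{thm1}
Let $p\ge1$ be an integer and $0<\gamma\le1$. There is $\delta_0>0$ such that no regular solution with $S(u(0))<d$ stays in $\U_{\delta_0}(\G)$ for all $t\ge0$. In particular, every ground state is orbitally unstable.
\end{theo}

The second result gives the time scale of the critical instability. For a regular solution on $[0,T)$, let $T_\delta$ be the supremum of the $t<T$ such that $u([0,t])\subset\U_\delta(\G)$. When $\gamma=1$, all ground states have mass $d$; see \eqref{MQ}.

\begin{theo}\label{thm2}
Let $p\ge1$ be an integer and $\gamma=1$. There is $\delta_0>0$ such that for each $\delta\in(0,\delta_0]$ there are $\delta',C>0$ with the following property. Let $u$ be a regular solution on $[0,T)$ with
\begin{equation}\label{data}
u(0)\in\U_{\delta'}(\G),\qquad a:=|M(u(0))-d|>0,\qquad S(u(0))-d\le\delta a.
\end{equation}
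Then $T_\delta\le C(|\log a|/a)^{1/2}$. If $T_\delta<T$, then also $T_\delta\ge C^{-1}(|\log a|/a)^{1/2}$.
\end{theo}

For non-integer powers we have a conditional statement.

\begin{theo}\label{thm3}
Let $f(u)=|u|^pu$ with real $p\ge1$, and let $0<\gamma\le1$. Let $Q$ be a ground state with $Q(-z)=Q(z)$. Assume that every $g\in X$ with $g(-z)=-g(z)$ and $(1+\ell(D)-f'(Q))g=0$ is a linear combination of $Q_x$ and $Q_y$. Then the first assertion of Theorem \ref{thm1} and, for $\gamma=1$, the upper bound of Theorem \ref{thm2} hold with $\{Q\}$ in place of $\G$. In particular, $Q$ is orbitally unstable.
\end{theo}

\begin{rema}\leavevmode
\begin{enumerate}
\item For $p=1$, Theorem \ref{thm1} gives instability in the whole range $4/5<\alpha\le4/3$ considered in \cite{LPS}. This includes the KP-I version of the Benjamin--Ono equation. We do not prove that the instability is caused by blow-up.

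\item The condition $\gamma\le1$ is sharp. For $\gamma>1$, solutions which start close to $\G$ stay close to its translates as long as they exist; see Remark \ref{rem:sub}.

\item Condition \eqref{data} holds for $u(0)=Q+sg$ whenever $\ip gQ\ne0$ and $s\ne0$ is small, because then $a\approx|s|$ and $S(u(0))-d=O(s^2)$. Thus the instability occurs on both sides of the critical mass. The logarithm in the exit time comes from the $|z|^{-2}$ tail of the lump.

\item The theorems bound the time during which a regular solution can exist inside the tube. They do not by themselves exclude that regularity is lost before the exit.

\item Theorem \ref{thm3} applies to $\alpha=2$, $p=4/3$. We cannot verify its hypothesis there, so the unconditional problem for this equation remains open.
\end{enumerate}
\end{rema}

Let us describe the proof. We attach to $u$ a speed $c=c(u)$ and a deficit $\D=S_c(u)-dc^\gamma\ge0$. The aim is to find a bounded quantity whose time derivative is $c(\gamma dc^{\gamma-1}-M)+O(\D)$. The conservation laws then show that the error is smaller than the main term. This way of closing a degenerate virial argument is the one used in \cite{MM,MTX,LOWX}. Here, however, $\D$ is not known to control the distance from $u$ to the set of rescaled ground states in a quantitative way, so we cannot linearize.

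Firstly, we use only virial quantities which are quadratic in $u$. The main term is a combination of two Pohozaev identities and the Nehari identity. The Pohozaev identities come from dilations in $x$ and in $y$. These are Hamiltonian flows, generated by $\int xu^2$ and $\int yu\,\partial_x^{-1}u_y$. The Nehari identity comes from $u\mapsto\lambda u$, which is not Hamiltonian. We replace this map by $u_e+u_o\mapsto\lambda u_e+\lambda^{-1}u_o$, where $u_e$ and $u_o$ are the even and odd parts of $u$. The new map is generated by
\begin{equation}\label{refl}
\int u(-z)\,\partial_x^{-1}u(z)\,dz .
\end{equation}

Secondly, this replacement has a small cost provided that $\|u_o\|_X^2\lesssim\D$. For integer $p$, this estimate follows from the positivity of $\widehat Q$. The idea of replacing $\widehat Q$ by $|\widehat Q|$ is taken from \cite{LS,BLSS}, and positivity in Fourier space was used for spectral purposes in \cite{Alb}. No information is needed about the even part of the kernel.

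The paper is arranged as follows. Section \ref{sec2} contains the variational facts and the estimates in terms of $\D$. In Section \ref{sec3} we estimate the motion of the center and of the speed. The virial identity and the theorems are proved in Section \ref{sec4}. A standard compactness argument is given in Appendix \ref{app}.

\section{Preliminaries}\label{sec2}

We write $\widehat u(\zeta)=\int e^{-iz\cdot\zeta}u\,dz$, $\Omega=\{\xi\ne0\}$ and $Ru(z)=u(-z)$. The words even and odd refer to $R$. Unless we say that $p$ is an integer, both kinds of nonlinearity above are allowed.

\subsection{Basic properties of $S_c$ and $d(c)$}

For $q>1$,
\begin{equation}\label{inteta}
\int_\R(1+\ell)^{-q/2}\,d\eta=C_q|\xi|(1+|\xi|^\alpha)^{(1-q)/2}.
\end{equation}
Define $q$ by $1/q=1/2-1/r$. The condition $\gamma>0$ is equivalent to $q>1+4/\alpha$, so $(1+\ell)^{-1/2}\in L^q$. By the H\"older and Hausdorff--Young inequalities,
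\begin{equation}\label{sob}
\|u\|_r\lesssim\|\widehat u\|_{r'}\lesssim\|u\|_X,\qquad \|g\|_{X^*}\lesssim\|g\|_{r'}.
\end{equation}
Since $2\le p+1<r$, we have $f(u)\in L^1\cap L^{r'}$ for $u\in X$. Let
\[
\sigma=\inf\{\|u\|_X^2/N(u)^{2/r}:\ N(u)>0\}>0 .
\]

\begin{lemm}\label{lem:cpt}
If $\|u_n\|_X^2\to\sigma^{r/p}$ and $N(u_n)\to\sigma^{r/p}$, then a subsequence of suitable translates of $u_n$ converges in $X$. The embedding $X\subset L^r_{\rm loc}$ is compact.
\end{lemm}

The proof is in Appendix \ref{app}. Every solution of \eqref{Qeq} satisfies $\|Q\|_X^2=N(Q)$. Hence the ground states are exactly the functions with $\|Q\|_X^2=N(Q)=\sigma^{r/p}$, and $d=\frac p{2r}\sigma^{r/p}$.

For $c>0$ put $\|u\|_c^2=\ip{(c+\ell(D))u}u$, $\sigma(c)=\sigma c^{\gamma p/r}$ and $d(c)=dc^\gamma$. By scaling,
\begin{equation}\label{J}
J_c(u):=\|u\|_c^2-\sigma(c)N(u)^{2/r}\ge0\qquad\text{whenever }N(u)>0 .
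\end{equation}
For a ground state, $c\mapsto J_c(Q)$ has a minimum at $c=1$. This gives
\begin{equation}\label{MQ}
M(Q)=\gamma d .
\end{equation}
For $u$ close to a translate of a ground state, we define the speed $c=c(u)$ and the deficit $\D=\D(u)$ by
\begin{equation}\label{cD}
\|u\|_c^2=N(u),\qquad \D=S_c(u)-d(c)=\frac p{2r}\big(N(u)-\sigma(c)^{r/p}\big).
\end{equation}
Both are translation invariant and locally Lipschitz. Since $J_c(u)=N^{2/r}(N^{p/r}-\sigma(c))$, on a $\delta$-tube around a set of ground states with $\delta$ small we have
\begin{equation}\label{DJ}
|c-1|\lesssim\delta,\qquad 0\le\D\approx J_c(u)\lesssim\delta .
\end{equation}

\subsection{Properties of the ground states and of the linearized operator}

Let $\mathcal L_Q=1+\ell(D)-f'(Q)$. The first assertion of the next lemma is an adaptation of the argument of \cite{LS,BLSS}.

\begin{lemm}\label{lem:pos}
Let $p$ be an integer. Every ground state belongs to $\G$ after a translation and, for even $p$, a possible change of sign. The set $\G$ is compact in $X$. Each $Q\in\G$ is even and satisfies $\int f(Q)>0$. Every odd $g\in X$ with $\mathcal L_Qg=0$ is a linear combination of $Q_x$ and $Q_y$.
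\end{lemm}

\begin{proof}
Let $\Gamma=\{(\zeta_1,\dots,\zeta_r):\sum\zeta_i=0\}$, with $(2\pi)^{-2(r-1)}$ times the measure $d\zeta_1\cdots d\zeta_{r-1}$. By \eqref{sob} and Young's inequality, $N(u)=\int_\Gamma\prod\widehat u(\zeta_i)$, and the integral converges absolutely.

We need an elementary fact. Let $\phi$ be a continuous map from $\Omega$ to $\R$ or to $\R/2\pi\mathbb Z$ such that $\sum\phi(\zeta_i)=0$ on $\Gamma\cap\Omega^r$. Then $\phi(\zeta_1)+\phi(\zeta_2)$ depends only on $\zeta_1+\zeta_2$. Hence $\phi(\zeta+k)-\phi(\zeta)$ is independent of $\zeta$, and it is a continuous additive function of $k$. Therefore $\phi$ is the sum of a constant and a linear function.

Let $Q$ be a ground state. Since $f(Q)\in L^1$, \eqref{Qeq} shows that $\widehat Q$ is continuous on $\Omega$. The function with Fourier transform $|\widehat Q|$ has the same norm as $Q$, and its value of $N$ is at least $N(Q)$. So it is a ground state too, and $\prod\widehat Q(\zeta_i)\ge0$ on $\Gamma\cap\Omega^r$.

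Let $O=\{\zeta\in\Omega:\widehat Q(\zeta)\ne0\}$. This set is open, nonempty and symmetric. The equation for $|\widehat Q|$ shows that $O$ contains every point of $\Omega$ which is a sum of $p+1$ elements of $O$. The set $O+O$ contains a ball $B_0$ centered at $0$. If $p$ is odd, it follows that $B_0\cap\Omega\subset O$. For either parity of $p$, every point of $B_0\cap\Omega$ is then a sum of $p$ elements of $O$. Thus $(O+(B_0\cap\Omega))\cap\Omega\subset O$, and iteration gives $O=\Omega$.

The elementary fact, applied to $\arg\widehat Q$, now gives $\widehat Q=\theta e^{-iz_0\cdot\zeta}|\widehat Q|$ with $\theta^r=1$. Since $Q$ is real, $\theta=\pm1$. This proves the first assertion. Elements of $\G$ are even, and $\int f(Q)$ is a positive multiple of $\widehat Q^{*(p+1)}(0)>0$. If $Q_n\in\G$, Lemma \ref{lem:cpt} shows that a subsequence of translates converges to a ground state. Taking the moduli of the Fourier transforms, we see that this subsequence of $Q_n$ itself converges to an element of $\G$.

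Finally, let $g$ be odd with $\mathcal L_Qg=0$. Since $Q^pg\in L^1$, we can write $\widehat g=i\phi\widehat Q$ with $\phi$ real, odd and continuous on $\Omega$. We expand the square, use \eqref{Qeq} in the diagonal terms, and find
\[
\int_\Gamma\Big(\sum_i\phi(\zeta_i)\Big)^2\prod_i\widehat Q(\zeta_i)
=r\|g\|_X^2-r(r-1)\int Q^pg^2=r\ip{\mathcal L_Qg}g=0 .
\]
All terms converge absolutely. Hence $\sum\phi(\zeta_i)=0$ on $\Gamma\cap\Omega^r$, and $\phi$ is linear.
\end{proof}

We call a compact set $\K\subset X$ of even ground states \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(A1)] For $Q\in\K$, every odd $g\in X$ with $\mathcal L_Qg=0$ is a linear combination of $Q_x,Q_y$.
\item[(A2)] There is a real even $\psi\in C_c^\infty(\Omega)$ such that $\psi\widehat Q\ge0$ and $\psi\widehat Q\not\equiv0$ for all $Q\in\K$.
\end{itemize}
For integer $p$, the set $\G$ is admissible by Lemma \ref{lem:pos}. Under the hypothesis of Theorem \ref{thm3}, the set $\{Q\}$ is admissible, because $\widehat Q$ is real, even and continuous on $\Omega$.

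From now on $\K$ is admissible and $\U_\delta=\U_\delta(\K)$. The number $\delta_0$ is small and will be decreased finitely many times. Implicit constants depend only on $\alpha$, $p$, $\K$ and $\psi$. By (A2), the function
\begin{equation}\label{peak}
\psi(D)Q(z)=(2\pi)^{-2}\int\psi\widehat Q\cos(z\cdot\zeta)\,d\zeta
\end{equation}
has a unique global maximum, at $z=0$, and its Hessian there is negative definite.

\begin{lemm}\label{lem:coer}
If $Q\in\K$ and $g\in X$ is odd with $\nabla\psi(D)g(0)=0$, then $\ip{\mathcal L_Qg}g\gtrsim\|g\|_X^2$.
\end{lemm}

\begin{proof}
For odd $g$ we have $N'(Q)g=0$, and therefore
\begin{equation}\label{J2}
J_1''(Q)[g,g]=2\ip{\mathcal L_Qg}g .
\end{equation}
Thus $\mathcal L_Q\ge0$ on odd functions, by \eqref{J}.

If the lemma fails, there are $Q_n\to Q$ in $\K$ and $g_n\rightharpoonup g$ satisfying the constraints, with $\|g_n\|_X=1$ and $\ip{\mathcal L_{Q_n}g_n}{g_n}\to0$. By local compactness, $\int f'(Q)g^2=1$. Hence $g\ne0$ and $\ip{\mathcal L_Qg}g=0$, so that $\mathcal L_Qg=0$. By (A1), $g=\theta\cdot\nabla Q$ for some $\theta\in\R^2$. The constraint reads $\nabla^2\psi(D)Q(0)\theta=0$. So $\theta=0$, which is a contradiction.
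\end{proof}

\subsection{Geometric decomposition of $u$ and landscape of $S_c$ near $\K$}

The functions \eqref{peak} form a compact family in the space of $C^2$ functions vanishing at infinity. Moreover, $\psi(D)$ maps $X$ boundedly into $C_b^3$. Hence, for $u\in\U_\delta$ with $\delta\le\delta_0$, the function $\psi(D)u$ has a unique global maximum point $z(u)$. The centered function $w=u(\cdot+z(u))$ satisfies
\begin{equation}\label{center}
\nabla\psi(D)w(0)=0,\qquad -\nabla^2\psi(D)w(0)\gtrsim\mathrm{Id},\qquad \operatorname{dist}_X(w,\K)=o(1)\ \text{ as }\delta\to0 .
\end{equation}
We denote by $w_e$ and $w_o$ the even and odd parts of $w$. With $c=c(u)$, we put
\[
v=\partial_x^{-1}w_y,\qquad \rho=S_c'(w)=(c+\ell(D))w-f(w),\qquad \Pi=\int wv .
\]
The definition of $c$ says that $\ip\rho w=0$.

\begin{lemm}\label{lem:D}
For $u\in\U_{\delta_0}$ we have $\|\rho\|_{X^*}+\|w_o\|_X+|\Pi|\lesssim\D^{1/2}$.
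\end{lemm}

\begin{proof}
On a fixed neighborhood of $\K$, the functional $J_c$ is nonnegative, and its second derivative is bounded and uniformly continuous. Moving from $w$ in the direction of steepest descent gives $\|J_c'(w)\|_{X^*}^2\lesssim J_c(w)$. By \eqref{cD},
\[
J_c'(w)=2\rho+2\frac{J_c(w)}{N(w)}f(w).
\]
Together with \eqref{DJ}, this proves the bound for $\rho$.

Next, the function $s\mapsto J_c(w_e+sw_o)$ is even. By \eqref{center}, the segment $w_e+sw_o$, $|s|\le1$, is close to some $Q\in\K$, and $\nabla\psi(D)w_o(0)=0$. Taylor's formula, \eqref{J2} and Lemma \ref{lem:coer} give
\[
J_c(w)=J_c(w_e)+\ip{\mathcal L_Qw_o}{w_o}+o(1)\|w_o\|_X^2\gtrsim\|w_o\|_X^2,
\]
where we used $J_c(w_e)\ge0$.

Finally, for all $s\in\R$,
\[
0\le J_c\big(w(x+sy,y)\big)=J_c(w)+2s\Pi+2s^2M(w).
\]
Hence $\Pi^2\le2M(w)J_c(w)$.
\end{proof}

The deficit also controls the low frequencies and the spatial tails of $w$.

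\begin{lemm}\label{lem:tail}
Let $u\in\U_{\delta_0}$ and $0<h\le1/4$. Put
\[
\eps=\D^{1/2}+h|\log h|^{1/2},
\]
and let $e_h$ be either $e^{ihx}-1$ or $e^{ihy}-1$. Then
\begin{gather}
\big\|\min\{1,h/|\xi|\}(1+\ell)^{1/2}\widehat w\big\|_2\lesssim\eps,\label{low}\\
\|e_hw\|_2+\|e_h|D_x|^{\alpha/2}w\|_2+\|e_hv\|_2+\|e_hw\|_r\lesssim\eps.\label{tail}
\end{gather}
\end{lemm}

\begin{proof}
Let $F=f(w)$ and $K=(c+\ell)^{-1}$. Then
\begin{equation}\label{wK}
\widehat w=K\widehat F+K\widehat\rho,\qquad \|\widehat F\|_\infty\lesssim1,\qquad \|(1+\ell)^{-1/2}\widehat\rho\|_2\lesssim\D^{1/2}.
\end{equation}
By \eqref{inteta}, $\int\min\{1,h^2/\xi^2\}(1+\ell)^{-1}d\zeta\lesssim h^2|\log h|$. This proves \eqref{low}.

Multiplication by $e_h$ corresponds to the difference $\delta_hg=g(\cdot-\mathbf h)-g$ in Fourier space, where $\mathbf h=(h,0)$ or $(0,h)$. Let $k$ be one of $1$, $|\xi|^{\alpha/2}$, $\eta/\xi$. Put
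\[
\varrho=|\xi|(1+\ell)^{1/2}=(\xi^2+|\xi|^{\alpha+2}+\eta^2)^{1/2}.
\]
The function $kK$ is locally Lipschitz on $\R^2\setminus\{0\}$. Direct differentiation gives
\[
|kK|\lesssim(1+\ell)^{-1/2},\qquad |\nabla(kK)|\lesssim\varrho^{-1},\qquad |\nabla K|\lesssim(1+\ell)^{-1/2}\varrho^{-1}.
\]
Also $\int_{|\zeta|>h}\varrho^{-2}\lesssim|\log h|$. On $|\zeta|\le2h$ we use the boundedness of $kK$. On $|\zeta|>2h$ we use the gradient bounds, together with $(1+\ell)^{-1/2}\in L^q$. This yields
\[
\|\delta_h(kK)\|_2+\|\delta_hK\|_{r'}\lesssim h|\log h|^{1/2}.
\]
Now
\[
\delta_h(k\widehat w)=\delta_h(kK)\,\widehat F(\cdot-\mathbf h)+kK\,\delta_h\widehat F+\delta_h(kK\widehat\rho).
\]
We estimate this identity in $L^2$ for the three choices of $k$, and in $L^{r'}$ for $k=1$. By \eqref{sob} and \eqref{wK}, the left side of \eqref{tail} is at most $C(\eps+\|e_hF\|_{r'})$. For any $R_0>0$,
\[
\|e_hF\|_{r'}\le hR_0\|w\|_r^{p+1}+\|w\|_{L^r(|z|>R_0)}^p\|e_hw\|_r .
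\]
Since $\K$ is compact, we can fix $R_0$ large and $\delta_0$ small so that the last term is absorbed.
\end{proof}

\section{The equation in the moving frame and the dynamical estimates of the parameters}\label{sec3}

Let $u$ be a regular solution which stays in $\U_{\delta_0}$ on a time interval containing $0$. We use the notation of Section \ref{sec2} at each time. The speed $c(t)$ is continuous. Since $\psi\in C_c^\infty(\Omega)$, the function $\psi(D)u$ is $C^1$ in time. By \eqref{center} and the implicit function theorem, the center $z(u(t))=(x(t),y(t))$ is $C^1$ as well.

\begin{lemm}\label{lem:mod}
The function $w$ satisfies
\begin{equation}\label{weq}
w_t=\partial_x\rho+(\dot x-c)w_x+\dot yw_y,
\end{equation}
and
\begin{equation}\label{mod}
|\dot x-c|+|\dot y|\lesssim\D^{1/2}.
\end{equation}
\end{lemm}

\begin{proof}
Equation \eqref{kp} reads $u_t=\partial_x(\ell(D)u-f(u))$, which gives \eqref{weq}. Differentiating the first condition in \eqref{center}, we get
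\[
\nabla^2\psi(D)w(0)\,(\dot x-c,\dot y)^T=-\nabla\psi(D)\partial_x\rho(0).
\]
Now use \eqref{center} and Lemma \ref{lem:D}.
\end{proof}

The speed varies more slowly, by a logarithmic factor. The reason is that it can be read off from the tail of the lump on many dyadic scales at once.

For integer $p$ and $\K=\G$, Lemma \ref{lem:pos} allows us to assume that
\begin{equation}\label{m}
m(u):=\int f(u)\approx1\qquad\text{on }\U_{\delta_0}.
\end{equation}

\begin{lemm}\label{lem:slow}
Let $p$ be an integer and $\K=\G$. Let $a>0$ be small, and suppose that $\D\lesssim a$ on $[0,t]$. Then
\[
|c(t)-c(0)|\lesssim t\Big(\frac a{|\log a|}\Big)^{1/2}+\frac1{|\log a|}.
\]
\end{lemm}

\begin{proof}
Put $h=a^{1/2}$ and $\Lambda=|\log h|$. For $j=1,2$ define
\[
Z_j=\frac1{\Lambda\xi^2}\,\mathbf 1_{\{h<|\xi|<h^{1/2},\ j-1<\eta/\xi<j\}},\qquad H_j=\int Z_j\widehat w\,d\zeta\in\R .
\]
On the support of $Z_j$ we have $\ell\le5$. With $\tau=\eta/\xi$ and $d\zeta=|\xi|\,d\xi\,d\tau$, we find
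\[
\|Z_j\|_2\lesssim\frac1{h\Lambda},\qquad \||\zeta|Z_j\|_2\lesssim\Lambda^{-1/2},\qquad
\int\frac{Z_j\,d\zeta}{c+\eta^2/\xi^2}=\Psi_j(c):=\int_{j-1}^j\frac{d\tau}{c+\tau^2}.
\]
By \eqref{weq}, \eqref{mod} and Lemma \ref{lem:D},
\begin{equation}\label{Hdot}
|\dot H_j|\lesssim(a/\Lambda)^{1/2}.
\end{equation}

By H\"older's inequality and interpolation, $\|e_{h'}f(w)\|_1\lesssim\|e_{h'}w\|_2+\|e_{h'}w\|_r$. We apply \eqref{tail} with $h'=|\xi|$ and with $h'=|\eta|$. On the support of $Z_j$ this gives
\[
\widehat{f(w)}(\zeta)=m(u)+O(h^{1/2}\Lambda^{1/2}).
\]
On the same set, $(c+\ell)^{-1}=(c+\eta^2/\xi^2)^{-1}+O(h^{\alpha/2})$. Therefore \eqref{wK} yields
\begin{equation}\label{Hval}
H_j=m(u)\Psi_j(c)+O(\Lambda^{-1}).
\end{equation}

The number $-\Psi_j'/\Psi_j$ is a weighted average of $(c+\tau^2)^{-1}$ over $(j-1,j)$. It is thus strictly larger for $j=1$ than for $j=2$. Hence $\Psi_1/\Psi_2$ has a strictly negative derivative on $[1/2,2]$. The lemma follows by applying \eqref{m}, \eqref{Hdot} and \eqref{Hval} to $H_1/H_2$.
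\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec4}

Let $\K=\G$ for Theorems \ref{thm1} and \ref{thm2}, and $\K=\{Q\}$ for Theorem \ref{thm3}. We consider a regular solution on a time interval on which it stays in $\U_\delta$, where $\delta\le\delta_0$. The function
\[
\Delta(c)=E(u)+cM(u)-dc^\gamma
\]
does not depend on time, and $\D(t)=\Delta(c(t))$. Let $h\in(0,1/4]$ be a constant, to be chosen later, and let $\eps=\eps(t)$ be as in Lemma \ref{lem:tail}.

\medskip
\noindent\emph{Step 1. The virial quantities.}
Put $b(s)=h^{-1}\sin(hs)$. Let $\chi$ be the Fourier multiplier with symbol $\mathbf 1_{\{|\zeta|>h\}}$, and let $\varphi=\partial_x^{-1}\chi w$. Then $\varphi_x=\chi w$ and $\varphi_y=\chi v$.

If $|\zeta|>h$, then $|\xi|>h/2$ or $|\eta|>h/2$. In both cases $|\xi|^{-1}\lesssim h^{-1}\min\{1,h/|\xi|\}(1+\ell)^{1/2}$. So \eqref{low} gives
\begin{equation}\label{phi}
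h\|\varphi\|_2+\|(1-\chi)w\|_X\lesssim\eps .
\end{equation}
We define
\[
V_1=\int b(x)w^2,\qquad V_2=\int b(y)\varphi_x\varphi_y,\qquad V_3=\ip{Rw}\varphi,
\]
and
\[
I=-\frac1{2\alpha}\Big(V_1+\frac12V_3\Big)-\frac\beta2V_2 .
\]
The quantity $V_3$ is the regularized form of \eqref{refl}. We claim that
\begin{equation}\label{Ibd}
|I|\lesssim h^{-1}\eps\,\D^{1/2}.
\end{equation}

Since $b$ is odd, $V_1=2\int b(x)w_ew_o$. Moreover, $\|b(x)w_e\|_2\le\|b(x)w\|_2\lesssim\eps/h$ by \eqref{tail}. In the same way, $V_2$ is a sum of two terms in which one factor is odd and the other is even. The odd factor is $O(\|w_o\|_X)$ in $L^2$. The even factor, multiplied by $b(y)$, is $O(\eps/h)$ in $L^2$ by \eqref{tail} and \eqref{phi}. Finally, $\ip w\varphi=0$ and $Rw=w-2w_o$, so $V_3=-2\ip{w_o}\varphi$. Lemma \ref{lem:D} and \eqref{phi} now give \eqref{Ibd}.

\medskip
\noindent\emph{Step 2. Monotonicity formula.}
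We prove that
\begin{equation}\label{vir}
\dot I=-c\,\Delta'(c)+O\big(\D+h^2|\log h|\big).
\end{equation}
To justify the integrations by parts below, one first projects \eqref{weq} onto the frequencies $1/n<|\xi|<n$, $|\eta|<n$. The resulting terms are continuous functions of $(w,f(w))\in(X\cap H^1)\times H^1$, so one can let $n\to\infty$.

Write $A=\||D_x|^{\alpha/2}w\|_2^2$, $B=\|v\|_2^2$, $N=N(w)$ and $M=M(w)$. Note that $1-b'=\frac12|e_h|^2$. By \eqref{tail}, removing the weight $b'$ from the integral of $w^2$, $(|D_x|^{\alpha/2}w)^2$, $v^2$ or $wf(w)$ costs $O(\eps^2)$. We will use the equation in the form
\[
w_t=|D_x|^\alpha w_x+v_y-\partial_xf(w)+\dot xw_x+\dot yw_y .
\]

\smallskip
\noindent\textbf{Estimate of $\dot V_1$.}
Since $w_y=v_x$, we have, with $b=b(x)$,
\[
\dot V_1=2\int bw|D_x|^\alpha w_x+\int b'\Big(v^2+\frac{2(p+1)}rwf(w)-\dot xw^2\Big).
\]
Let $\omega(\xi)=\xi|\xi|^\alpha$. By Plancherel's theorem, the first term equals
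\[
-(2\pi)^{-2}\operatorname{Re}\int\frac{\omega(\xi+h)-\omega(\xi)}h\,\widehat w(\xi,\eta)\,\overline{\widehat w(\xi+h,\eta)}\,d\zeta .
\]
We have
\[
\Big|\frac{\omega(\xi+h)-\omega(\xi)}h-(\alpha+1)|\xi|^{\alpha/2}|\xi+h|^{\alpha/2}\Big|\lesssim h^2(|\xi|+h)^{\alpha-2}.
\]
This is clear for $|\xi|\le2h$. For $|\xi|>2h$ it follows by expanding both terms around $\xi+h/2$. The right side is at most $C\min\{1,h^2/\xi^2\}(1+\ell)$. By the Cauchy--Schwarz inequality and \eqref{low}, the first term in $\dot V_1$ is therefore
\[
-(\alpha+1)\int b'\,(|D_x|^{\alpha/2}w)^2+O(\eps^2).
\]
Hence
\begin{equation}\label{V1}
\dot V_1=-(\alpha+1)A+B+\frac{2(p+1)}rN-2\dot xM+O(\eps^2).
\end{equation}

\smallskip
\noindent\textbf{Estimate of $\dot V_2$.}
Now let $b=b(y)$. The operator $\mathcal B=b\partial_y+\frac12b'$ is antisymmetric and commutes with $D_x$. We have $V_2=\ip{\varphi_x}{\mathcal B\varphi}$ and $\dot V_2=2\ip{\varphi_{xt}}{\mathcal B\varphi}$, where
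\[
\varphi_{xt}=(|D_x|^\alpha+\dot x)\varphi_{xx}+\varphi_{yy}-\partial_x\chi f(w)+\dot y\varphi_{xy}.
\]
The first term does not contribute, by antisymmetry. Thus
\[
\dot V_2=-2\int b'\varphi_y^2+\frac12\int b'''\varphi^2+2\ip{f(w)}{\chi\mathcal B\chi w}-\dot y\int b'\varphi_x\varphi_y .
\]
By \eqref{tail} and \eqref{phi}, the first two terms add up to $-2B+O(\eps^2)$. The last integral is $\Pi+O(\eps)$. So the last term is $O(\eps^2)$, by \eqref{mod} and Lemma \ref{lem:D}.

For the nonlinear term, note that
\[
\widehat{\mathcal Bg}(\xi,\eta)=\frac{\eta-h/2}{2h}\,\widehat g(\xi,\eta-h)-\frac{\eta+h/2}{2h}\,\widehat g(\xi,\eta+h).
\]
Hence the operator $\chi\mathcal B\chi-\mathcal B=-(1-\chi)\mathcal B-\chi\mathcal B(1-\chi)$ involves only the frequencies $|\zeta|\le2h$, both in its argument and in its value. It is bounded on $L^2$ uniformly in $h$. Since $\widehat{f(w)}$ is bounded, \eqref{low} shows that replacing $\chi\mathcal B\chi$ by $\mathcal B$ costs $O(h\eps)$. Finally, $2\ip{f(w)}{\mathcal Bw}=\frac pr\int b'wf(w)$. We conclude that
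\begin{equation}\label{V2}
\dot V_2=-2B+\frac prN+O(\eps^2).
\end{equation}

\smallskip
\noindent\textbf{Estimate of $\dot V_3$.}
The operator $R\partial_x^{-1}\chi$ is symmetric. So \eqref{weq} gives
\[
\tfrac12\dot V_3=\ip\rho{\chi Rw}+(\dot x-c)\ip w{\chi Rw}+\dot y\ip v{\chi Rw}.
\]
By \eqref{phi} and Lemma \ref{lem:D},
\[
\|\chi Rw-w\|_X\le\|(1-\chi)w\|_X+2\|w_o\|_X\lesssim\eps .
\]
We recall that $\ip\rho w=0$, and that $\|\rho\|_{X^*}$, $\Pi$, $\dot x-c$ and $\dot y$ are all $O(\eps)$. Therefore
\begin{equation}\label{V3}
\tfrac12\dot V_3=2(\dot x-c)M+O(\eps^2).
\end{equation}

\smallskip
When we combine \eqref{V1}, \eqref{V2} and \eqref{V3}, the velocity $\dot x$ cancels:
\[
\dot I=\frac{\alpha+1}{2\alpha}(A+B)-\Big(\frac{p+1}\alpha+\frac{\beta p}2\Big)\frac Nr+\frac{cM}\alpha+O(\eps^2).
\]
By \eqref{cD}, $A+B+2cM-N=0$. We add $\frac1p-\frac1\alpha-\frac\beta2$ times this expression and obtain
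\[
\dot I=\gamma E+(\gamma-1)cM+O(\eps^2)=\gamma\D-c\big(M-\gamma dc^{\gamma-1}\big)+O(\eps^2).
\]
This is \eqref{vir}.

\medskip
\noindent\emph{Step 3. Instability.}
Let $0<\gamma\le1$ and $\nu=d-S(u(0))>0$. Suppose that $u(t)\in\U_{\delta_0}$ for all $t\ge0$. Since $\Delta(c(t))\ge0>-\nu=\Delta(1)$, the continuous function $c(t)-1$ has a constant sign $\varsigma$. The function $\Delta$ is convex, so
\[
(c-1)\Delta'(c)\ge\Delta(c)-\Delta(1)=\D+\nu .
\]
By \eqref{DJ}, this gives $\varsigma c\Delta'(c)\ge(\D+\nu)/(C\delta_0)$. Choose $h$ with $h^2|\log h|\le\nu$. Then \eqref{vir} yields
\[
-\varsigma\dot I\ge\Big(\frac1{C\delta_0}-C\Big)(\D+\nu)\ge\nu,
\]
provided that $\delta_0$ is small. The required smallness does not depend on the solution. Thus $I$ is unbounded, which contradicts \eqref{Ibd}.

For a ground state $Q$ we have $S((1+s)Q)<d$ for all small $s\ne0$. The set $\{S<d\}$ is open, so it contains smooth data arbitrarily close to $Q$. This proves Theorem \ref{thm1} and the corresponding part of Theorem \ref{thm3}.

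\medskip
\noindent\emph{Step 4. The exit time.}
Let $\gamma=1$ and assume \eqref{data}. Since $a\lesssim\delta'$, we may suppose that $a$ is small in terms of $\delta$. Now $\Delta'=M(u(0))-d=\pm a$. As long as $u(t)\in\U_\delta$, we therefore have
\begin{equation}\label{Da}
\D=S(u(0))-d+(c-1)\big(M(u(0))-d\big)\lesssim\delta a .
\end{equation}
Choose $h=(\delta a/|\log a|)^{1/2}$, so that $\eps^2\lesssim\delta a$. For $\delta_0$ small, \eqref{vir} shows that $\dot I$ has a fixed sign and $|\dot I|\ge a/4$. By \eqref{Ibd},
\[
|I|\lesssim\delta a/h=(\delta a|\log a|)^{1/2}.
\]
Hence $T_\delta\lesssim(\delta|\log a|/a)^{1/2}$. This proves the upper bounds in Theorems \ref{thm2} and \ref{thm3}.

For the lower bound, let $p$ be an integer and $\K=\G$. There is $\kappa=\kappa(\delta)>0$ such that
\begin{equation}\label{close}
u\in\U_\delta,\quad \D(u)+|c(u)-1|\le\kappa\qquad\Longrightarrow\qquad u\in\U_{\delta/2}.
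\end{equation}
Indeed, if $\D(u_n)\to0$ and $c(u_n)\to1$, then \eqref{cD} shows that Lemma \ref{lem:cpt} applies to $u_n$. The limit is a ground state. By Lemma \ref{lem:pos} and \eqref{m}, it is a translate of an element of $\G$.

Suppose that $T_\delta<T$. Then $u(T_\delta)\in\U_\delta\setminus\U_{\delta/2}$. If $\delta'$ is small, then $|c(0)-1|\le\kappa/4$, and \eqref{Da} gives $\D(T_\delta)\le\kappa/2$. By \eqref{close}, $|c(T_\delta)-1|\ge\kappa/2$. Lemma \ref{lem:slow} now gives
\[
\frac\kappa4\lesssim T_\delta\Big(\frac a{|\log a|}\Big)^{1/2}+\frac1{|\log a|}.
\]
After decreasing $\delta'$ once more, we obtain $T_\delta\gtrsim\kappa(|\log a|/a)^{1/2}$. This completes the proof of Theorem \ref{thm2}. \qed

\begin{rema}\label{rem:sub}
The classical subcritical result follows from the same function $\Delta$. Let $p$ be an integer and $\gamma>1$. If $u(0)\in\U_{\delta'}(\G)$, then by \eqref{MQ}
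\[
\Delta(c)=O(\delta')-d\big(c^\gamma-1-\gamma(c-1)\big).
\]
Thus $\D+|c-1|^2\lesssim\delta'$ as long as $u(t)\in\U_\delta(\G)$. The proof of \eqref{close} is valid for every $\gamma>0$. So, for $\delta'$ small, the solution cannot leave $\U_\delta(\G)$ while it exists.
\end{rema}

\appendix
\section{Proof of Lemma \ref{lem:cpt}}\label{app}

Let $\theta\in C_c^\infty(\R^2)$ be real, even and equal to $1$ near $0$, and put $P_k=\theta(D/k)$. The proof of \eqref{sob} gives $\|u-P_ku\|_r\le o(1)\|u\|_X$ as $k\to\infty$. Since $P_k$ maps $X$ boundedly into $C^1_b$, the embedding $X\subset L^r_{\rm loc}$ is compact.

After multiplying $u_n$ by constants, we may assume that $N(u_n)=1$ and $\|u_n\|_X^2\to\sigma$. For a large fixed $k$,
\[
\tfrac12\le\|P_ku_n\|_r\le\|P_ku_n\|_2^{2/r}\|P_ku_n\|_\infty^{1-2/r}.
\]
So $|P_ku_n(z_n)|\gtrsim1$ for some points $z_n$. After translating and passing to a subsequence, $u_n\to u\ne0$ weakly in $X$ and almost everywhere.

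Put $\tau=N(u)$. The Brezis--Lieb lemma \cite{BL} gives $N(u_n-u)\to1-\tau$. Therefore
\[
\sigma=\|u\|_X^2+\lim\|u_n-u\|_X^2\ge\|u\|_X^2+\sigma(1-\tau)_+^{2/r}.
\]
Since $u\ne0$, this forces $\tau>0$. Then $1\ge\tau^{2/r}+(1-\tau)_+^{2/r}$, so $\tau=1$. It follows that $\|u\|_X^2=\sigma$, and hence $u_n\to u$ in $X$. \qed

\end{document}
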